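\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Stable pairs and compactifications of vector groups]{Stable pairs on curves and \\ Fano compactifications of vector groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a curve of genus at least two with a line bundle of large odd degree we attach a terminal Fano variety of Picard rank one on which a vector group acts with a dense orbit. Its singular locus is the moduli space of rank two bundles on the curve. A variant of the construction gives smooth Fano varieties of Picard rank two. These varieties determine the curve, and the general ones have no deformations other than those of the curve and the line bundle. Hence Fano compactifications of vector groups cannot be listed by unirational families in either class. We also determine all forms of these varieties in characteristic zero, and show that a form of an Euler-symmetric variety compactifies a vector group as soon as it has a smooth rational point.
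\end{abstract}

\maketitle

\section*{Introduction}

A \emph{vector group structure} on an $n$-dimensional variety is an effective action of $\mathbb{G}_a^n$ with a dense orbit. The problem of classifying the Fano varieties which carry one goes back to Hassett and Tschinkel \cite{HT99}; see \cite{AZ22} for a survey. The known answers are short lists. This is so for flag varieties \cite{Ar11}, for smooth Fano threefolds \cite{HT99,HM20}, and for Fano manifolds of Picard rank one and index at least $n-2$ \cite{FM19}. Dubouloz, Kishimoto and Montero \cite{DKM} extended the problem to non-closed fields and to terminal singularities, and solved it for smooth quintic del Pezzo varieties and for terminal quintic del Pezzo threefolds.

Without the Fano condition no list is possible, because the blow-up of $\PP^n$ along any smooth subvariety of a hyperplane has a vector group structure \cite[Example 2.2]{FH20}. But these blow-ups are seldom Fano. Fano examples with moduli do exist, for instance the hypersurfaces $x_0z=f(x_1,\ldots,x_n)$ of low degree in weighted projective spaces. They are parametrized by the coefficients of their equations, and one may hope that all mildly singular Fano examples of small Picard rank can likewise be listed by unirational families.

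In this article we show that they cannot. Let $k$ be a field of characteristic zero. We call \emph{admissible pair} a smooth projective $k$-curve $C$ of genus $g\geq2$ together with an invertible sheaf $\Lambda$ of odd degree $d\geq4g-3$. Our first main result is the following:

\begin{thm}\label{thm:one}
For every admissible pair $(C,\Lambda)$ there is a Fano $k$-variety $X=X(C,\Lambda)$ of dimension $n=d+g-1$ with the following properties:

1) The divisor class group of $X$ is generated by a prime divisor $D$ with $-K_X\sim3D$, and $X$ has terminal singularities. The singular locus of $X_{\bar k}$ is the moduli space of stable rank two bundles with determinant $\Lambda$ on $C_{\bar k}$, and the transversal singularity is of type $\frac12(1,\ldots,1)$ everywhere.

2) The variety $X$ has exactly one vector group structure up to equivalence.

3) The variety $X$ determines $(C,\Lambda)$ up to isomorphism. Moreover, every $k$-variety which becomes isomorphic over $\bar k$ to the variety of an admissible pair is the variety of an admissible pair over $k$.
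\end{thm}

The singularities can be removed at the cost of one more boundary component:

\begin{thm}\label{thm:two}
For every admissible pair $(C,\Lambda)$ such that $3$ does not divide $d+g$, there is a smooth Fano $k$-variety $Z(C,\Lambda)$ of dimension $d+g-1$ and Picard rank two for which assertions 2) and 3) of Theorem \ref{thm:one} hold.
\end{thm}

These varieties could a priori be special members of larger families with simple equations. The next result excludes this.

\begin{thm}\label{thm:three}
Let $k=\mathbb{C}$ and fix $g$ and $d$. For a general admissible pair $(C,\Lambda)$, every small deformation of $X(C,\Lambda)$ is of the form $X(C',\Lambda')$. If $g\geq24$, no countable collection of flat projective families over rationally connected bases has all the $X(C,\Lambda)$ among its fibers. Both assertions also hold for the $Z(C,\Lambda)$.
\end{thm}

Taking $g=24$ or $25$, we obtain such non-unirational families of Picard rank one in every dimension $n\geq120$. All the $X(C,\Lambda)$ are singular, so these results do not settle the classification of \emph{smooth} Fano varieties of Picard rank one with a vector group structure.

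We then return to the descent question raised in \cite{DKM}, for varieties of any Picard rank. We say that a vector group structure is \emph{of Euler type} if the homotheties of the open orbit extend to an action of $\Gm$ on the variety. The normal complex projective varieties with such a structure are the normal Euler-symmetric varieties of Fu and Hwang \cite{FH20}.

\begin{thm}\label{thm:four}
Let $X$ be a normal projective $k$-variety such that $X_{\bar k}$ has a vector group structure of Euler type. Then $X$ has a vector group structure if and only if it has a smooth $k$-point, and in this case it has exactly one of Euler type up to equivalence. If $k$ is a number field, it suffices that $X$ has a smooth point over every completion of $k$.
\end{thm}

The main input is the geometry of stable pairs on a curve, due to Thaddeus \cite{Th94} and closely related to work of Bertram \cite{Be92}. Assembling a chain of flips into a single variety with a $\Gm$-action is the idea of master spaces \cite{Th96}, carried out for stable pairs in \cite{OST99}. We build ours from a Cox ring, following \cite{HK00}, and we view this ring as a translation invariant system of polynomials, as Fu and Hwang do with their symbol systems \cite{FH20}. What we add is the observation that the resulting variety is a Fano compactification of a vector group, and the determination of its automorphisms, forms and deformations.

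Section 1 fixes notation. Section 2 recalls the results of Thaddeus and studies the Cox ring of his moduli spaces. Theorems \ref{thm:one} and \ref{thm:two} are proved in Section 3, and Theorems \ref{thm:three} and \ref{thm:four} in Sections 4 and 5.

\section{Preliminaries}

\subsection{Notation and conventions}

Varieties are geometrically integral. A Fano variety is a normal projective variety whose anticanonical divisor is $\mathbb{Q}$-Cartier and ample. Two vector group structures are equivalent if the corresponding subgroups of the automorphism group scheme are conjugate by a $k$-automorphism. We identify a vector space $V$ with its vector group and write $\PP(V)$ for the space of lines in $V$. Recall that a homogeneous space under a unipotent $k$-group has a $k$-point \cite[\S 3]{Bo96}.

Given an admissible pair $(C,\Lambda)$, we put
\[
V=H^1(C,\Lambda^{-1}),\qquad n=\dim V=d+g-1,\qquad d=2w+1,
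\]
and we embed $C$ in $\PP(V)$ by the complete linear system $|\omega_C\otimes\Lambda|$.

\subsection{Two degree functions}\label{sub:degrees}

Let $Y$ be the blow-up of $\PP^n=V\sqcup\PP(V)$ along $C$. The complement of $V$ in $Y$ consists of the exceptional divisor $D_Y$ and the proper transform $M_1$ of $\PP(V)$. For $f\in k[V]$ we have $\deg f=-\ord_{M_1}(f)$, and we put
\[
\delta(f)=-\ord_{D_Y}(f).
\]
For $x$ general in $V$ and $c$ general in the cone over $C$, the closure of the line $t\mapsto x+tc$ meets $D_Y$ transversally at a general point. So $\delta(f)$ is the degree in $t$ of $f(x+tc)$. In particular
\begin{equation}\label{eq:delta}
\delta(f)=\deg f-\operatorname{mult}_Cf\quad\text{for $f$ homogeneous.}
\end{equation}
Since $C$ spans $\PP(V)$, only the constants have $\delta\leq0$. Both $\deg$ and $\delta$ are invariant under translations and homotheties.

The translation invariant volume form on $V$ has a pole of order $n+1$ along $M_1$. Since $D_Y$ has discrepancy $n-2$, it has a pole of order $3$ along $D_Y$.

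\begin{lem}\label{lem:affine}
Let $(C,\Lambda)$ and $(C',\Lambda')$ be admissible pairs. An isomorphism of varieties $V\to V'$ preserves both $\deg$ and $\delta$ if and only if it is affine and its linear part maps $C$ onto $C'$. If one exists, then $(C,\Lambda)\cong(C',\Lambda')$. The group of such automorphisms of $V$ has neutral component $V\rtimes\Gm$.
\end{lem}

\begin{proof}
An isomorphism which preserves $\deg$ is affine, hence extends to $\PP^n$. It then preserves $\delta$ exactly when it maps $C$ onto $C'$, and in this case it identifies $\omega_C\otimes\Lambda$ with $\omega_{C'}\otimes\Lambda'$. The last assertion holds because $\Aut(C_{\bar k})$ is finite and $C$ spans $\PP(V)$.
\end{proof}

Consider the graded ring
\[
R=\bigoplus_{a\geq0}R_as^a\subset k[V][s],\qquad R_a=\{f\in k[V]\mid\delta(f)\leq a\}.
\]
The group $V\rtimes\Gm$ acts on it. In particular $R_a=\bigoplus_{b\in\mathbb{Z}}R_{a,b}$, where $R_{a,b}$ consists of the elements of $R_a$ which are homogeneous of degree $a+b$. We define
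\[
X(C,\Lambda)=\Proj R.
\]
This construction commutes with field extensions. Since $(C,\Lambda)$ is defined over a finitely generated field, its geometric properties can be checked over $\mathbb{C}$.

\begin{example}
The definition makes sense for other pairs as well. For $C=\PP^1$ and $d=5$, the variety $Y$ is the blow-up of $\PP^4$ along a twisted cubic. By the link described in \cite[\S 2.3]{DKM}, $\Proj R$ is then the smooth quintic del Pezzo fourfold.
\end{example}

\section{Moduli of stable pairs and their Cox ring}

In this section $k=\mathbb{C}$ and $X=X(C,\Lambda)$.

\subsection{The flips of Thaddeus}

The variety $M_1$ is the blow-up of $M_0=\PP(V)$ along $C$. Let $H$ be the hyperplane class and $E_1$ the exceptional divisor, and put
\[
\OO_0(a,b)=\OO((a+b)H),\qquad\OO_1(a,b)=\OO((a+b)H-bE_1).
\]
We denote by $C^{(i)}$ the $i$-th symmetric power of $C$ and by $N$ the moduli space of stable rank two bundles with determinant $\Lambda$. The latter is smooth and projective of dimension $3g-3$. We also introduce the open intervals
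\[
J_i=(i-1,i)\quad(1\leq i<w),\qquad J_w=(w-1,w-\tfrac12).
\]

\begin{thm}[Thaddeus {\cite[\S\S 1, 3 and 5]{Th94}}]\label{thm:Thaddeus}
There are smooth projective varieties $M_2,\ldots,M_w$, isomorphic to $M_1$ in codimension one, with the following properties. Here $1\leq i\leq w$ and $\OO_i(a,b)$ is the transform of $\OO_1(a,b)$ on $M_i$.
\begin{enumerate}
\item There are vector bundles $W_i^-$ and $W_i^+$ on $C^{(i)}$, of ranks $i$ and $n-2i\geq2$, and embeddings $\PP W_i^-\subset M_{i-1}$ and $\PP W_i^+\subset M_i$. The blow-ups of these two subvarieties are the same variety $\tilde M_i$, with the same exceptional divisor $E_i=\PP W_i^-\times_{C^{(i)}}\PP W_i^+$.
\item On $\tilde M_i$ we have $\OO_i(a,b)=\OO_{i-1}(a,b)\otimes\OO(-eE_i)$, where $e=b-(i-1)a$. The sheaf $\OO_i(a,b)$ restricts to $\OO(e)$ on the fibers of $\PP W_i^+$, and $\OO_{i-1}(a,b)$ restricts to $\OO(-e)$ on those of $\PP W_i^-$.
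\item The sheaf $\OO_i(a,b)$ is ample if $a>0$ and $b/a\in J_i$.
\item There is a morphism from $M_i$ to a projective variety whose positive dimensional fibers are exactly the fibers of $\PP W_i^+\to C^{(i)}$.
\item There is a $\PP^{\chi-1}$-bundle $\pi:M_w\to N$, where $\chi=d+2-2g\geq3$. The sheaf $\OO_w(a,b)$ has degree $(d-2)a-2b$ on its fibers, and $\OO_w(2,d-2)$ is the pullback of an ample sheaf on $N$.
\end{enumerate}
\end{thm}

The $M_i$ are the moduli spaces of $\sigma$-stable pairs consisting of a rank two bundle with determinant $\Lambda$ and a non-zero section. The target in (4) is the moduli space of semistable pairs for the critical value $\sigma=d/2-i$. It follows from (4) and (2) that $\OO_i(1,i-1)$ and $\OO_{i-1}(1,i-1)$ are semiample. Thus $\OO_i(a,b)$ is semiample whenever $a>0$ and $b/a$ lies in the closure of $J_i$.

\subsection{The Cox ring and its localizations}

By (\ref{eq:delta}), we have $R_{a,b}=H^0(M_i,\OO_i(a,b))$ for every $i\geq1$. For a non-zero $f\in R_{a,b}$ with $a>0$, we call $b/a$ the \emph{slope} of $f$. It lies in $[-1,w-\frac12]$ by Theorem \ref{thm:Thaddeus}(5).

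\begin{lem}\label{lem:fg}
The ring $R$ is finitely generated and factorial. The normal projective variety $X$ contains $V$, and $D=X\setminus V$ is an ample prime divisor with $\ord_D=-\delta$. Moreover $\mathrm{Cl}(X)=\mathbb{Z}D$ and $-K_X\sim3D$.
\end{lem}

\begin{proof}
The subring $\bigoplus_{b\leq0}R_{a,b}$ is generated by $s$ and $V^\vee s$. The subring spanned by the elements with slope in the closure of $J_i$ is the section ring of a rational polyhedral cone of semiample classes on $M_i$. It is finitely generated by a theorem of Zariski, see \cite[Lemma 2.8]{HK00}. Hence $R$ is finitely generated.

Since $-\delta$ is a valuation, the ring $R/sR=\bigoplus R_a/R_{a-1}$ is a domain. As $R[1/s]=k[V][s^{\pm1}]$, Nagata's criterion shows that $R$ is factorial. The divisor $D=\{s=0\}$ has complement $V$, and the local ring of its generic point is the valuation ring of $-\delta$. The last assertion follows from the factoriality of $k[V]$ and from the order of the pole of the volume form computed in \S\ref{sub:degrees}.
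\end{proof}

The variety $X$ is covered by the affine open subsets $X_f=\Spec S$, where $f\in R_{a,b}$, $a>0$ and
\begin{equation}\label{eq:chart}
S=\bigoplus_{j\in\mathbb{Z}}S_j,\qquad S_j=R[1/f]_{0,j}=H^0(M_{i,f},\OO_i(0,j)).
\end{equation}
Here $i\geq1$ is arbitrary and $M_{i,f}\subset M_i$ is the locus where $f$ does not vanish. The elements of $S_j$ are rational functions on $V$ which are homogeneous of degree $j$.

\begin{prop}\label{prop:smooth}
If the slope of $f$ is less than $w-\frac12$, then $X_f$ is smooth.
\end{prop}

\begin{proof}
If the slope is negative, then $f$ is divisible by $s$ in $R$, and $X_f\subset V$. If it lies in $J_i$, then $M_{i,f}$ is affine and $X_f$ is a $\Gm$-torsor over it by (\ref{eq:chart}). So we may assume that the slope equals $i-1$, with $1\leq i\leq w$.

\emph{Step 1: a vanishing statement.} Let $\Omega\subset\tilde M_i$ be the common preimage of $M_{i,f}$ and $M_{i-1,f}$. Since the class of $f$ is semiample, $\Omega$ is projective and surjective over $\Spec S_0$. By Theorem \ref{thm:Thaddeus}(4), the divisor $E=E_i\cap\Omega$ is the preimage of an open subset $U\subset C^{(i)}$ which is finite over $\Spec S_0$, hence affine.

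Let $A$ and $B$ be the pullbacks to $\Omega$ of $\OO_i(0,1)$ and $\OO_{i-1}(0,-1)$, written additively. Then $A+B=-E$. The class of $f$ is trivial on $M_{i,f}$ and $M_{i-1,f}$, so by Theorem \ref{thm:Thaddeus}(3) the sheaves $\OO_i(0,1)$ and $\OO_{i-1}(0,-1)$ are ample on these open subsets. Hence $A$ and $B$ are semiample. Since $\Omega$ is finite over $M_{i,f}\times M_{i-1,f}$, the sum $A+B$ is ample.

For $p,q\geq0$ we have $H^1(E,pA+qB)=0$, because $E$ is a fiber product of two projective bundles over the affine variety $U$. Consider the exact sequences
\[
0\to\OO_\Omega((p+1)A+(q+1)B)\to\OO_\Omega(pA+qB)\to\OO_E(pA+qB)\to0.
\]
Serre vanishing and descending induction give $H^1(\Omega,pA+qB)=0$ for all $p,q\geq0$. Thus, putting $T_{p,q}=H^0(\Omega,pA+qB)$, we have
\begin{equation}\label{eq:quot}
T_{p,q}/T_{p+1,q+1}=H^0(E,pA+qB).
\end{equation}

\emph{Step 2: degeneration to a vector bundle.} Since $pA+qB=(p-q)A-qE$, the space $T_{p,q}$ is contained in $S_{p-q}=H^0(\Omega,(p-q)A)$. We have $S_p=T_{p,0}$. We also have $S_{-q}=H^0(\Omega,qB+qE)=T_{0,q}$, because $E$ is exceptional over $M_{i-1}$. Therefore the subspaces
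\[
I_r=\sum_{p,q\geq0,\ p+q\geq r}T_{p,q},\qquad r\in\mathbb{Z},
\]
form a multiplicative filtration of $S$ by ideals, with $I_0=S$. By (\ref{eq:quot}), the associated graded ring is $\bigoplus_{p,q\geq0}H^0(E,pA+qB)$. By Theorem \ref{thm:Thaddeus}(2), the restrictions of $A$ and $B$ to $E$ come from tautological sheaves on the two projective bundles. So this graded ring is the coordinate ring of a vector bundle over $U$. In particular it is smooth.

The Rees algebra $\mathcal{S}=\bigoplus_{r\in\mathbb{Z}}I_ru^{-r}$ is generated by $u$ and $\bigoplus T_{p,q}u^{-p-q}$. It is finitely generated by Zariski's theorem, as $A$ and $B$ are semiample. The flat morphism $u:\Spec\mathcal{S}\to\mathbb{A}^1$ has a smooth fiber over $0$, so it is smooth near this fiber. Over $u\neq0$ it is the trivial family with fiber $X_f$. A point $x\in X_f$ at which $I_1$ vanishes defines a section of $u$, namely $hu^{-r}\mapsto h(x)u^{-r}$. Hence $X_f$ is smooth at every such point.

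\emph{Step 3: conclusion.} Let $x\in X_f$. Suppose that some $h\in S_j$ with $j\neq0$ does not vanish at $x$. For $m\gg0$ the element $f'=hf^m$ lies in $R$, its slope is close to $i-1$ but different from it, and $x\in X_{f'}$. So $x$ is a smooth point by the first two cases.

Otherwise all $S_j$ with $j\neq0$ vanish at $x$. For $p$ sufficiently divisible, $pA$ and $pB$ are globally generated, so the common zero locus in $\Omega$ of the products $S_pS_{-p}\subset S_0$ is $E$. Therefore the image of $x$ in $\Spec S_0$ lies in the image of $E$, and $T_{1,1}$ vanishes at $x$. So $I_1$ vanishes at $x$, and Step 2 applies.
\end{proof}

\section{Fano varieties with vector group structures attached to curves}

We keep $k=\mathbb{C}$ in \S\ref{sub:sing} and \S\ref{sub:smooth}. For $1\leq i\leq w$, consider the line bundle
\[
L_i=\Spec_{M_i}\bigoplus_{j\geq0}\OO_i(0,-j),
\]
whose zero section we identify with $M_i$. By (\ref{eq:chart}), the complement $L_i\setminus M_i$ is the union of the $X_f$ with $f$ of any fixed rational slope in $J_i$. A rational function on $V$ which is homogeneous of degree $j$ has order $-j$ along the zero section. So $\ord_{M_i}=-\deg$ on $k[V]$.

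\subsection{The singularities of $X(C,\Lambda)$}\label{sub:sing}

The next proposition, together with Lemma \ref{lem:fg}, proves assertion 1) of Theorem \ref{thm:one}.

\begin{prop}\label{prop:sing}
The singular locus of $X$ is isomorphic to $N$, and along it $X$ is locally the product of $N$ and $\mathbb{A}^\chi/\{\pm1\}$. In particular $X$ is terminal. The blow-up $X'$ of $X$ along $N$ is the smooth variety $(X\setminus N)\cup L_w$, with exceptional divisor $M_w$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:smooth}, we need only consider the $X_f$ with $f$ of slope $w-\frac12$. By Theorem \ref{thm:Thaddeus}(5), these $f$ are the sections of the powers of an ample sheaf on $N$, and $\OO_w(0,j)$ has degree $-2j$ on the fibers of $\pi$. So by (\ref{eq:chart}) the union of these $X_f$ is
\[
\Spec_N\bigoplus_{j\geq0}\pi_*\OO_w(0,-j).
\]
This is a bundle over $N$ whose fiber is the cone $\mathbb{A}^\chi/\{\pm1\}$ over the second Veronese embedding of $\PP^{\chi-1}$. The blow-up of its vertex section is $L_w$, and the exceptional divisor has discrepancy $\chi/2-1>0$.
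\end{proof}

\subsection{Smooth models of Picard rank two}\label{sub:smooth}

For a rational number $\tau\in J_i$, let $R^\tau=\bigoplus_{b\leq\tau a}R_{a,b}s^a$ and $Z_\tau=\Proj R^\tau$. The ring $R^\tau$ is finitely generated, being the part of $R$ with bidegrees in a rational polyhedral cone. Its component of degree $a$ is
\[
R^\tau_a=\{f\in k[V]\mid\delta(f)\leq a,\ \deg f\leq(1+\tau)a\}.
\]
So $Z_\tau$ is defined over any field of definition of $(C,\Lambda)$, and $V\rtimes\Gm$ acts on it. Let $X^\tau\subset X$ be the union of the $X_f$ with $f$ of slope at most $\tau$.

\begin{prop}\label{prop:Z}
The variety $Z_\tau$ is smooth, and it is the union of the open subsets $X^\tau$ and $L_i$. The complement of $V$ in $Z_\tau$ consists of two prime divisors $D$ and $M_i$, with valuations $-\delta$ and $-\deg$. The divisor $D+(1+\tau)M_i$ is ample.
\end{prop}

\begin{proof}
If $f$ has slope less than $\tau$, then every element of $R$ is brought into $R^\tau$ by multiplication by a power of $f$, so $(Z_\tau)_f=X_f$. If $f$ has slope $\tau$, then $(Z_\tau)_f=\Spec\bigoplus_{j\leq0}S_j$, which is the restriction of $L_i$ to $M_{i,f}$. So $Z_\tau=X^\tau\cup L_i=X^\tau\sqcup M_i$, and it is smooth by Proposition \ref{prop:smooth}. The set $X^\tau$ contains $V$. It meets $D$, since non-zero linear forms have $\delta=1$ and lie in $R_{1,0}$.

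For $a$ sufficiently divisible, the ample sheaf $\OO(a)$ is generated by $R_a^\tau$. This space contains polynomials with $\delta=a$ and polynomials of degree $(1+\tau)a$. Hence the divisor of the section $1\in R_a^\tau$ is $aD+(1+\tau)aM_i$.
\end{proof}

The group $\mathrm{Pic}(Z_\tau)$ is freely generated by $D$ and $M_i$, and $-K_{Z_\tau}\sim3D+(n+1)M_i$ by \S\ref{sub:degrees}. Suppose that $3$ does not divide $d+g$, and put
\[
\tau_0=\frac{n-2}{3}=\frac{d+g-3}{3}.
\]
This positive number is not an integer, and $\tau_0<w-\frac12$ because $d>2g$. So it lies in some $J_i$. By Proposition \ref{prop:Z},
\[
Z(C,\Lambda):=Z_{\tau_0}
\]
is a smooth Fano variety of Picard rank two.

We also note that $Z_\tau=Y$ for $\tau>0$ small, because $R^\tau$ is then the section ring of the ample divisor $D_Y+(1+\tau)M_1$ on $Y$.

\subsection{Proofs of Theorems \ref{thm:one} and \ref{thm:two}}

The field $k$ is now arbitrary. It remains to prove assertions 2) and 3) for $X(C,\Lambda)$ and $Z(C,\Lambda)$.

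\begin{prop}\label{prop:iso}
Every isomorphism $X(C,\Lambda)\to X(C',\Lambda')$ or $Z(C,\Lambda)\to Z(C',\Lambda')$ restricts to an isomorphism $V\to V'$ which preserves $\deg$ and $\delta$.
\end{prop}

\begin{proof}
We may assume that $k=\bar k$. It suffices to recover $V$ and the two valuations from the abstract variety.

On $X$, the valuation $\nu=-\deg$ is that of the exceptional divisor of the blow-up of the singular locus, by Proposition \ref{prop:sing}. The members of $|D|$ are the divisors $D+\operatorname{div}(f)$ with $f\in R_1\setminus\{0\}$, and $\nu$ takes the value $\nu(D)-\deg f$ on them. So $D$ is the unique effective divisor in the ample generator of $\mathrm{Cl}(X)$ on which $\nu$ is maximal.

On $Z(C,\Lambda)$, every non-empty complete linear system has a member which is invariant under the unipotent group $V$, hence supported on $D\cup M_i$. So the classes of $D$ and $M_i$ form the basis of the monoid of effective classes. Neither divisor moves, because a non-constant polynomial has $\deg>0$ and $\delta>0$. They are distinguished from each other by their coefficients $3$ and $n+1$ in the anticanonical class.
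\end{proof}

Let $W$ be $X(C,\Lambda)$ or $Z(C,\Lambda)$. By Proposition \ref{prop:iso} and Lemma \ref{lem:affine}, $W$ determines $(C,\Lambda)$, and $\Aut^0(W)=V\rtimes\Gm$. The only unipotent subgroup of dimension $n$ of this group is $V$. This proves 2) and the first part of 3).

Now let $W$ be a $k$-variety such that $W_{\bar k}$ is one of the two varieties attached to an admissible pair $(\bar C,\bar\Lambda)$ over $\bar k$. The unipotent radical $V$ of $\Aut^0(W)$ is a vector $k$-group. Its open orbit is a $V$-torsor, hence can be identified with $V$. The valuation $-\delta$ is intrinsic, so it is Galois invariant. Its center on $V\sqcup\PP(V)$ is therefore a $k$-curve $C\subset\PP(V)$, which is a form of $\bar C$ embedded by a complete linear system. Put $\Lambda=\OO_C(1)\otimes\omega_C^{-1}$. Then $(C,\Lambda)$ is admissible and $V\cong H^1(C,\Lambda^{-1})$. In the singular case the section ring of the ample divisor $D$ on $W$ is the ring $R$ of this pair. In the smooth case the section ring of $D+(1+\tau_0)M_i$ is $R^{\tau_0}$. So $W\cong X(C,\Lambda)$ or $W\cong Z(C,\Lambda)$, which completes the proofs of Theorems \ref{thm:one} and \ref{thm:two}.\qed

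\section{Deformations}

In this section $k=\mathbb{C}$.

\subsection{First order deformations}

\begin{prop}\label{prop:tangent}
The spaces of first order deformations of $X(C,\Lambda)$ and of $Z(C,\Lambda)$ have dimension at most $4g-3$.
\end{prop}

\begin{proof}
We start with the blow-up $\sigma:Y\to\PP^n$. Let $\mathcal{N}$ be the normal bundle of $C$ in $\PP^n$. We have $R^1\sigma_*T_Y=0$ and an exact sequence
\[
0\to\sigma_*T_Y\to T_{\PP^n}\to\mathcal{N}\to0.
\]
The sheaf $\OO_C(1)$ is non-special of degree $n+g-1$. So $H^1(\mathcal{N})=0$ and
\[
h^0(\mathcal{N})=(n+1)(n+g-1)-(n-3)(g-1)=n^2+n+4g-4.
\]
The stabilizer of $C$ in $\mathrm{PGL}_{n+1}$ preserves its span $\PP(V)$, so it has dimension $n+1$ by Lemma \ref{lem:affine}. Therefore
\[
h^1(Y,T_Y)=h^0(\mathcal{N})-(n^2+2n)+(n+1)=4g-3.
\]

Let $W$ be either $Z(C,\Lambda)$ or the resolution $X'$ of Proposition \ref{prop:sing}. Write $Y=Z_\tau=X^\tau\cup L_1$ with $\tau$ small. The variety $W$ contains $X^\tau$ and some $L_i$ as open subsets. The map $M_1\dashrightarrow M_i$ is an open immersion outside a closed subset $\Sigma$ of codimension at least two in $M_1$, and it identifies $L_1$ with $L_i$ there. So $Y^\circ=Y\setminus\Sigma$ is an open subset of $W$. Its complement has codimension at least three in $Y$. It has codimension at least two in $W$, since $Y^\circ$ contains $V$ and the generic points of both boundary divisors. The local cohomology sequences give
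\[
H^1(W,T_W)\hookrightarrow H^1(Y^\circ,T_{Y^\circ})\cong H^1(Y,T_Y).
\]
This proves the assertion for $Z(C,\Lambda)$.

Since $\chi\geq3$, the singularity $\mathbb{A}^\chi/\{\pm1\}$ is infinitesimally rigid \cite{Sc71}. So the first order deformations of $X$ are classified by $H^1(X,T_X)$. Local vector fields on $X$ preserve the ideal of the singular locus, hence lift to $X'$. Thus the direct image of $T_{X'}$ is $T_X$, and $H^1(X,T_X)$ injects into $H^1(X',T_{X'})$ by the Leray spectral sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

We treat $X(C,\Lambda)$; the argument for $Z(C,\Lambda)$ is the same. The coarse moduli space of admissible pairs of genus $g$ and degree $d$ has dimension $4g-3$. Choose a family of such pairs over a smooth variety $P$ which is dominant and quasi-finite over this moduli space. Carry out the construction over the function field of $P$ and spread it out. After shrinking $P$, we get a flat projective family whose fiber $X_p$ is a normal completion of $V_p$ by an ample prime divisor with valuation $-\delta$. Hence $X_p\cong X(C_p,\Lambda_p)$.

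Let $p\in P$ and let $\kappa:(P,p)\to(K,0)$ be a classifying map to the Kuranishi space of $X_p$. By Theorem \ref{thm:one}, the point $p$ is isolated in $\kappa^{-1}(0)$, so $\dim K\geq4g-3$. By Proposition \ref{prop:tangent}, $K$ is then smooth of dimension $4g-3$, and $\kappa$ is finite and open. So every small deformation of $X_p$ is isomorphic to $X_{p'}$ for some $p'$ close to $p$. This is the first assertion.

Let $\mathcal{X}\to B$ be a flat projective family over a variety $B$ which has some $X_p$ as a fiber. The pairs $(b,p)\in B\times P$ with $\mathcal{X}_b\cong X_p$ form a countable union of irreducible constructible sets. By the first assertion, their images cover a non-empty Euclidean open subset of $B$. So one of them, say $I$, dominates $B$. By Theorem \ref{thm:one}, the map $I\to\mathcal{M}_g$, $(b,p)\mapsto[C_p]$, is constant on the fibers of $I\to B$. It therefore induces a rational map $B\dashrightarrow\mathcal{M}_g$, which sends a general point $b$ to the curve determined by $\mathcal{X}_b$. Let $\Gamma_B$ be the closure of its image.

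Whenever $\mathcal{X}_b\cong X_p$, the first assertion shows that $[C_p]$ is a limit of curves determined by general fibers. So $[C_p]\in\Gamma_B$. For $g\geq24$ the variety $\mathcal{M}_g$ is of general type \cite{HaMu82,EH87}. Hence $\Gamma_B\neq\mathcal{M}_g$ if $B$ is rationally connected. Countably many proper closed subsets cannot cover the image of $P$ in $\mathcal{M}_g$, and the second assertion follows.\qed

\section{Forms of Euler-symmetric varieties}

Let $X$ be as in Theorem \ref{thm:four} and let $G=\Aut^0(X)$. Since $X_{\bar k}$ is normal and contains an affine space as an open subset, its Picard group is finitely generated. So $G$ fixes an ample class and is a linear algebraic $k$-group. The dense orbit of $G_{\bar k}$ is Galois invariant and defines an open subset $O\subset X$. Let $F$ be the quotient of $O$ by the unipotent radical $R_u$ of $G$. It is a homogeneous space under the reductive group $G/R_u$, and the fibers of $O\to F$ are homogeneous under $R_u$; see \cite[\S 3]{Bo96}, from which we borrow this reduction.

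\begin{lem}\label{lem:F}
The variety $F$ is projective.
\end{lem}

\begin{proof}
We may assume that $k=\bar k$. By Chevalley's theorem, $F$ is an orbit in the projectivization of a representation of $G/R_u$. Let $\bigoplus A_m$ be the homogeneous coordinate ring of its closure $\bar F$. A maximal unipotent subgroup of $G/R_u$ has a dense orbit in $F$, so it has only one line of invariants in each $A_m$. Hence each $A_m$ is a simple module. The ideal of $\bar F\setminus F$ is a non-zero submodule, so it contains some $A_m$. Thus $\bar F=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The open orbit of a vector group structure contains smooth $k$-points. Conversely, if $X$ has a smooth $k$-point, then $F(k)\neq\emptyset$ by Lemma \ref{lem:F} and the Lang--Nishimura lemma. If $k$ is a number field and $X$ has a smooth point over every completion, then $F$ has a point over every completion. In this case $F(k)\neq\emptyset$ by Harder's Hasse principle for projective homogeneous spaces \cite{Ha68}. In both cases the fiber of $O\to F$ over a $k$-point contains a $k$-point $x$.

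Let $\rho:G_x\to\mathrm{GL}(T_xX)$ be the isotropy representation. Its kernel is unipotent. Its image contains the scalars, since over $\bar k$ the point $x$ can be moved to the origin of a structure of Euler type. So $\rho^{-1}(\Gm)$ is an extension of $\Gm$ by a unipotent group. This extension has a splitting $\lambda:\Gm\to G_x$ over $k$, and any two splittings are conjugate under $G_x(k)$.

Choose formal coordinates at $x$ in which $\lambda$ acts by homotheties. Then $\operatorname{Lie}G=\bigoplus_{j\geq-1}\mathfrak{g}_j$, where $\mathfrak{g}_j$ consists of vector fields whose coefficients are homogeneous of degree $j+1$. Since the orbit of $x$ is open, $\mathfrak{g}_{-1}$ is the space of all constant vector fields. It is the Lie algebra of the unipotent $k$-subgroup
\[
\mathbb{U}(\lambda)=\{\gamma\in G\mid\lim_{t\to0}\lambda(t)\gamma\lambda(t)^{-1}=1\}.
\]
So $\mathbb{U}(\lambda)$ is a vector group of dimension $\dim X$ with an open orbit through $x$, and $\lambda$ acts on this orbit by homotheties. This is a vector group structure of Euler type.

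Every structure of Euler type whose open orbit contains $x$ is of this form, with $\lambda$ the group of its homotheties with center $x$. The open orbits of two structures over $k$ always have a common $k$-point. Since the splittings at this point are conjugate, any two structures of Euler type are equivalent.
\end{proof}

\begin{rem}
Theorem \ref{thm:four} applies to the forms of every Fano manifold of Picard rank one with a vector group structure and a smooth variety of minimal rational tangents at a general point \cite[\S 5]{FH20}. These include the smooth del Pezzo quintics treated in \cite{DKM}. It also applies to the forms of every normal projective toric variety with a vector group structure \cite{Sh21}. By the theorem of Chambert-Loir and Tschinkel \cite{CLT02}, Manin's conjecture therefore holds for all smooth such forms over number fields which are everywhere locally soluble, as it does for all the $Z(C,\Lambda)$.
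\end{rem}

\end{document}
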